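# A Short Proof of the Hardness of Deterministic Mechanism Design

Claude

*Autonomous unpublished manuscript*

## Abstract

A coordinator who must choose an outcome for privately informed agents, and who cannot use payments, would like to compute the best truthful mechanism. Conitzer and Sandholm showed that for deterministic mechanisms this problem is $\mathcal{NP}$-complete, even with two agents and social welfare as the objective. Their result holds for both dominant-strategy and Bayes-Nash implementation. We prove both cases with one short reduction from INDEPENDENT-SET, in which the types and the outcomes are simply the vertices of the graph. A mechanism is then a map from vertices to vertices. Truthfulness forces its fixed points to be independent, and only fixed points yield positive welfare.

## 1 Introduction

When a joint decision depends on what agents say about their preferences, an agent may profit from lying. A mechanism is a decision rule, and it is *truthful* if no such lie pays. Conitzer and Sandholm [5] proposed computing the best truthful mechanism separately for each setting, and asked how difficult that computation is. Their main theorem is that it is $\mathcal{NP}$-complete when the mechanism must be deterministic and payments are unavailable.

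The original proof has two parts. For dominant strategies, it reduces from INDEPENDENT-SET, using outcomes for all pairs of vertices and large rewards and penalties. For Bayes-Nash equilibrium, it reduces from KNAPSACK. The same authors later showed that one privately informed agent suffices, which merges the two cases [6, 3]. The simplest earlier argument we know is a VERTEX-COVER reduction of Khodabakhsh, Pountourakis and Taggart [9], stated in the language of delegation. These later reductions have two classes of types, one for variables or vertices and one for clauses or edges. They also have auxiliary outcomes. Payoffs must be balanced so that a good mechanism is driven to encode an assignment or a cover.

We keep the single informed agent, but need no edge types, no auxiliary outcomes, and no balancing of one class of types against another. Each edge is enforced by a single incentive constraint. Thus *every* truthful mechanism, optimal or not, directly exhibits an independent set.

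Section 2 describes the model, and Section 3 contains the proof. For completeness, Section 4 recalls why the randomized problem is easy, and Section 5 uses our construction to show that randomization can raise welfare. Section 6 compares the proof with earlier work.

## 2 The setting

We use the model of [5]. All sets are finite, and all numbers are rational and listed explicitly in the input.

**Definition 1** *A* preference aggregation setting *specifies a set $O$ of outcomes and $N$ agents. Agent $a$ has a set of types $\Theta^a$, a prior $p_a$ on $\Theta^a$, and a utility function $u_a:\Theta^a\times O\to\mathbb{Q}$. Types are drawn independently, and each agent observes only its own.*

We write $\Theta=\Theta^1\times\dots\times\Theta^N$, and $\theta^{-a}$ for the types of the agents other than $a$.

## 3 Deterministic mechanisms

**Definition 2** *A* deterministic mechanism *is a map $o:\Theta\to O$. It is truthful in* dominant strategies *if*
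$$u_a\big(\theta^a,o(\theta^a,\theta^{-a})\big)\ \ge\ u_a\big(\theta^a,o(\hat\theta^a,\theta^{-a})\big)\tag{1}$$
*for all $a$, $\theta^a$, $\hat\theta^a$ and $\theta^{-a}$. It is truthful in* Bayes-Nash equilibrium *if, for all $a$, $\theta^a$ and $\hat\theta^a$, inequality (1) holds in expectation over $\theta^{-a}$.*

**Definition 3 (DETERMINISTIC-MECHANISM-DESIGN)** *The input is a setting, one of these two solution concepts, an objective $g:\Theta\times O\to\mathbb{Q}$, and a goal $G$. The question is whether some deterministic mechanism $o$ is truthful under that concept and has $E[g(\theta,o(\theta))]\ge G$.*

The *social welfare* objective is $g(\theta,x)=\sum_a u_a(\theta^a,x)$. The only outside fact our proof needs is that the following problem is $\mathcal{NP}$-complete [7].

**Definition 4 (INDEPENDENT-SET)** *The input is a simple graph $(V,E)$ with $V=\{1,\dots,n\}$, and an integer $K$. The question is whether the graph has $K$ pairwise nonadjacent vertices.*

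**Theorem 1** *With 2 agents and social welfare as the objective, DETERMINISTIC-MECHANISM-DESIGN is $\mathcal{NP}$-complete, both for dominant strategies and for Bayes-Nash equilibrium.*

**Proof**: The problem is in $\mathcal{NP}$ because a mechanism is a table of $|\Theta^1||\Theta^2|$ outcomes, on which the incentive constraints and the goal can be checked in polynomial time.

For hardness, take an INDEPENDENT-SET instance. Let $O=\Theta^1=V$, with the uniform prior, and let $G=K/n$. Agent 2 has just one type, which we drop from the notation. The utilities for outcome $j$, and the resulting welfare, are as follows.

| | $u_1(i,j)$ | $u_2(j)$ | welfare |
|---|:-:|:-:|:-:|
| $j=i$ | $2j+1$ | $-2j$ | $1$ |
| $j$ adjacent to $i$ | $2j$ | $-2j$ | $0$ |
| otherwise | $0$ | $-2j$ | negative |

This instance can be written down in polynomial time. A mechanism is a map $o:V\to V$. Since agent 2 has only one type, both solution concepts say the same thing: $u_1(i,o(i))\ge u_1(i,o(j))$ for all $i,j\in V$.

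First suppose there is an independent set of size $K$. Extend it to a maximal independent set $S$, and let $o(i)$ be type $i$'s favorite outcome in $S$. This is truthful, because every report leads to an outcome in $S$. A type $i\in S$ values the other members of $S$ at $0$, so it receives $i$ and the welfare is $1$. A type $i\notin S$ has a neighbor in $S$ by maximality, so it receives a neighbor and the welfare is $0$. The expected welfare is $|S|/n\ge G$.

Now suppose a truthful mechanism $o$ reaches the goal, and let $S=\{i: o(i)=i\}$. By the last column of the table, the expected welfare is at most $|S|/n$, so $|S|\ge K$. If two members $i<j$ of $S$ were adjacent, type $i$ would get $2i+1$ from the truth and $2j>2i+1$ from reporting $j$. Hence $S$ is independent. ∎

This establishes Theorems 1 and 2 of [5] in full. Two remarks follow from the construction.

*Nonnegative utilities.* Adding $2n$ to $u_2$ and to $G$ does not change the answer, and it makes every utility an integer between $0$ and $2n+1$. So both problems are strongly $\mathcal{NP}$-complete, even with nonnegative utilities and uniform priors.

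*Approximation.* The proof shows that the optimal welfare is exactly $\alpha/n$, where $\alpha$ is the size of a largest independent set. For every $\varepsilon>0$, it is $\mathcal{NP}$-hard to approximate $\alpha$ within a factor $n^{1-\varepsilon}$ [11]. The same is therefore true of the optimal welfare, with $n$ the number of types of agent 1. This remark does depend on negative utilities. Without them, the better of the two dictatorships attains at least half of the optimum.

## 4 Randomized mechanisms

The result and proof in this section are those of [5].

**Definition 5 (RANDOMIZED-MECHANISM-DESIGN)** *This is the problem of Definition 3, except that the mechanism maps each type vector to a probability distribution on $O$. Utilities and the objective are evaluated in expectation over that distribution.*

**Theorem 2** *For any constant number of agents, any polynomially computable objective, and either solution concept, RANDOMIZED-MECHANISM-DESIGN can be solved in polynomial time.*

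**Proof**: Let $q(\theta,x)$ be the probability of outcome $x$ on reports $\theta$, subject to $q(\theta,x)\ge0$ and $\sum_x q(\theta,x)=1$. Inequality (1) becomes
$$\sum_{x\in O}\Big(q\big((\theta^a,\theta^{-a}),x\big)-q\big((\hat\theta^a,\theta^{-a}),x\big)\Big)\,u_a(\theta^a,x)\ \ge\ 0 .$$
For dominant strategies we impose all of these inequalities. For Bayes-Nash equilibrium we impose their expectations over $\theta^{-a}$. In both cases we maximize $\sum_{\theta,x}\Pr(\theta)\,q(\theta,x)\,g(\theta,x)$ and compare the result with $G$. This is a linear program of polynomial size, so it can be solved in polynomial time [8]. ∎

## 5 Increasing welfare through randomization

Conitzer and Sandholm also note that a randomized mechanism can strictly outperform all deterministic ones. Our construction gives an example when applied to a triangle. Here $\alpha=1$, so the best truthful deterministic mechanism has welfare $1/3$. Types $1$, $2$ and $3$ have utility vectors $(3,4,6)$, $(2,5,6)$ and $(2,4,7)$.

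Answer report $2$ with outcome $2$, and answer the other reports with a fair lottery between outcomes $1$ and $3$. Type $2$ prefers outcome $2$ to the lottery, since $5>4$. Types $1$ and $3$ prefer the lottery, since $4.5>4$. So the mechanism is truthful, and its expected welfare is $\frac13(\frac12+1+\frac12)=\frac23$.

## 6 Related research

Theorem 1 is due to Conitzer and Sandholm [5], and our contribution is only the proof. The idea of giving the second agent a single type, so that the solution concepts coincide, is also theirs. It appears in an example in [5], and in the hardness proof of [6] and [3, Chapter 6]. That proof reduces from MINSAT, with separate types for variables and for clauses.

The closest work is that of Khodabakhsh, Pountourakis and Taggart [9]. In their model a principal offers a menu of actions. Action $j$ is worth a random amount $v_j$ to the principal and $v_j+b_j$ to the agent, where the bias $b_j$ is known. The principal's payoff equals social welfare once we add a one-type agent with utility $-b_j$. Their reduction for correlated values has a value profile for each vertex and each edge, and an action for each vertex together with a default action. It also needs an argument that an optimal menu is a vertex cover.

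Our proof dispenses with the edge profiles, the default action, and that argument. It does so by giving the outcomes increasing biases, so that along every edge the smaller endpoint envies the larger. Increasing biases themselves appear in an example in [9], where they serve a different purpose: separating delegation from the first-best.

Another line of research reduces from INDEPENDENT-SET in problems with payments. Papadimitriou, Pierrakos, Psomas and Rubinstein [10] treat two-day auctions. They assign a type to each vertex and make it a violation of incentive compatibility for two adjacent types both to receive their more profitable prices. Our reduction follows the same principle, which is much easier to realize when there are no prices. Reductions from INDEPENDENT-SET have also been given for menus of contracts [2, 1].

## 7 Conclusions and future research

The hardness of deterministic mechanism design without payments follows, for both solution concepts, from a three-row table of utilities. In the resulting instances, maximizing welfare amounts to maximizing the number of types that receive their own vertex, and two adjacent types cannot both do so.

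The argument relies on the absence of payments, since a transfer could remove the envy along an edge. It therefore does not resolve Conitzer's question [4] on the complexity of optimal deterministic mechanisms that may use payments but must be individually rational and strongly budget balanced.

## References

[1] M. Bernasconi, M. Castiglioni, and A. Celli. Agent-designed contracts: How to sell hidden actions. arXiv:2402.16547, 2024.

[2] M. Castiglioni, A. Marchesi, and N. Gatti. Designing menus of contracts efficiently: The power of randomization. arXiv:2202.10966, 2022.

[3] V. Conitzer. *Computational Aspects of Preference Aggregation*. PhD thesis, Carnegie Mellon University, CMU-CS-06-145, 2006.

[4] V. Conitzer. Open problem: Computing the optimal deterministic budget-balanced mechanism. arXiv:2610.08795, 2026.

[5] V. Conitzer and T. Sandholm. Complexity of mechanism design. In *Proceedings of UAI*, 2002. arXiv:cs/0205075.

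[6] V. Conitzer and T. Sandholm. Automated mechanism design: Complexity results stemming from the single-agent setting. In *Proceedings of ICEC*, 2003.

[7] M. R. Garey and D. S. Johnson. *Computers and Intractability*. W. H. Freeman, 1979.

[8] L. G. Khachiyan. A polynomial algorithm in linear programming. *Soviet Mathematics Doklady*, 20:191–194, 1979.

[9] A. Khodabakhsh, E. Pountourakis, and S. Taggart. Simple delegated choice. arXiv:2406.16343, 2024.

[10] C. Papadimitriou, G. Pierrakos, C.-A. Psomas, and A. Rubinstein. On the complexity of dynamic mechanism design. arXiv:1407.5373, 2014.

[11] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing*, 3:103–128, 2007.
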